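\documentclass[aps,pra,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Qd}{Q_{\mathrm{diag}}}
\newcommand{\QA}{Q_{\mathcal{A}}}

\begin{document}

\title{Quantum capacity of multi-level amplitude damping channels with cascaded decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capacities of \textit{Multi-level Amplitude Damping} (MAD) channels are mostly unknown when the decays form a cascade, i.e.\ when a level fed from above is itself unstable. We prove that, for every MAD channel of every dimension, the quantum and private classical capacities exceed the coherent information of the best diagonal input by at most $\log_2(1+\sqrt2)<1.28$ bits, and that a convex program determines both to this accuracy. For $d=3$ we compute the two capacities exactly on a new full-dimensional set of cascades. We then show that two simplifications valid in the absence of cascades break down: the coherent information of a qutrit MAD channel can be superadditive, and for $d=4$ a level that satisfies its antidegradability inequality can increase the quantum capacity.
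\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much quantum or secret information survives a noisy transmission is measured by the quantum capacity $Q$ and by the private classical capacity $C_p$ of the channel that models the noise~\cite{Lloyd,Devetak,CWY}. Both are given by optimizations over arbitrarily many channel uses, and a single use can be a poor guide to their value~\cite{DSS,Cubitt}. The two capacities can moreover differ by an amount that grows without bound with the dimension~\cite{LLSS}. For a physically motivated family of channels one would therefore like to have exact formulas where they exist, and a guaranteed approximation everywhere else.

Here we address both questions for energy relaxation. The qubit amplitude damping channel (ADC) was solved in Ref.~\cite{GF}. Its extension to $d$ levels, the MAD channel, is due to Chessa and Giovannetti~\cite{CG}, who evaluated $Q$ and $C_p$ for $d=3$ on four of the five faces of the parameter domain and identified a volume where they vanish. On the fifth face, which describes the cascade $2\to1\to0$, they obtained a lower bound. Cocciaretto and Giovannetti~\cite{CoG} have since characterized degradability and antidegradability for all $d$, and have solved the channels whose decays all end in stable levels. They also proved an optimal-encoding theorem. A level that is at least as likely to fall to the ground state as to survive can be left out of the code, provided that the remaining levels form a degradable channel. An earlier version of their work had proposed the exclusion of such levels as a conjecture. Finally, $Q$ is now known to be single-letter for all channels close enough to the identity~\cite{Bhalerao,MaoFang}, and this applies to very weak cascades. A general cascade is covered by none of these results.

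Our main result holds with no assumption on the dimension or on the decay probabilities. It locates $Q$ and $C_p$ in an interval of length $\log_2(1+\sqrt2)$ whose lower end is the coherent information of a diagonal input. Entanglement across channel uses, coherence between levels, and the passage from quantum to private communication are thus worth less than $1.28$ bits altogether, while the capacities themselves range up to $\log_2d$. For the qutrit, where an additive estimate says little, we give an exact formula on a three-dimensional set of cascades that includes part of the fifth face. We also show that the single-letter formula fails for some qutrit cascades, and that the optimal-encoding theorem becomes false without its degradability hypothesis. Our upper bounds use the method of degradable extensions~\cite{SS,KFG}, and our counterexamples use the entropic singularities studied by Siddhu~\cite{Siddhu} and in Ref.~\cite{Generic}.

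Section~\ref{sec:settings} fixes the notation. Section~\ref{sec:general} proves the bound for arbitrary $d$, and Sec.~\ref{sec:qutrit} treats the qutrit cascade in several regimes of its parameters. The results we borrow and the longer estimates are collected in the Appendices.

\section{Settings}\label{sec:settings}

A MAD channel $\cD$ on the levels $\ket0,\dots,\ket{d-1}$ has Kraus operators
\begin{equation}\label{kraus}
K_0=\sum_j\sqrt{\gamma_{jj}}\,\pr j\;,\qquad K_{ij}=\sqrt{\gamma_{ji}}\,\ket i\bra j\quad(i<j)\;,
\end{equation}
where $\gamma_{ji}\ge0$ and $\sum_{i\le j}\gamma_{ji}=1$. It is antidegradable if and only if $\gamma_{jj}\le\gamma_{j0}$ for all $j\ge1$~\cite{CoG}, and we refer to this condition as the antidegradability inequality of level $j$.

We write $\tilde\Phi$ for the complementary channel of $\Phi$, $J(\Phi,\rho)=S(\Phi(\rho))-S(\tilde\Phi(\rho))$ for the coherent information, and $Q^{(1)}(\Phi)=\max_\rho J(\Phi,\rho)$. We use $S(X)=-\Tr X\log X$ also for unnormalized $X\geq0$, so that $J$ is homogeneous of degree one in $\rho$. Logarithms are in base $2$ unless otherwise stated. We set $\varphi(x)=-x\log x$ with $\varphi(0)=0$, $h(x)=\varphi(x)+\varphi(1-x)$, and for a nonnegative vector $x$
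\begin{equation}
H(x)=\sum_k\varphi(x_k)-\varphi\Big(\sum_kx_k\Big)\;.
\end{equation}
The function $H$ is concave and homogeneous. A diagonal input with populations $p=(p_j)$ produces diagonal states at both outputs of $\cD$, and its coherent information is
\begin{equation}\label{Jdiag}
J(\cD,p)=H\big((p_j\gamma_{jj})_j\big)-\sum_iH\big((p_j\gamma_{ji})_{j\ge i}\big)\;.
\end{equation}
We call $\Qd(\cD)$ the maximum of Eq.~(\ref{Jdiag}) over probability vectors.

For $d=3$ the rate vector $(\gamma_1,\gamma_2,\gamma_3)=(\gamma_{10},\gamma_{21},\gamma_{20})$ of Ref.~\cite{CG} will be abbreviated as $(a,b,c)$. The survival probabilities are $t=1-a$ and $s=1-b-c$, and a Stinespring isometry is
\begin{equation}\label{iso}
\ket0\mapsto\ket{0,0}\;,\qquad
\ket1\mapsto\sqrt t\,\ket{1,0}+\sqrt a\,\ket{0,1}\;,\qquad
\ket2\mapsto\sqrt s\,\ket{2,0}+\sqrt b\,\ket{1,2}+\sqrt c\,\ket{0,3}\;,
\end{equation}
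the second label referring to the environment. A cascade is present when $a,b>0$. On the two lowest levels the channel acts as a qubit ADC $\cA$, which for $a<1/2$ has~\cite{GF}
\begin{equation}\label{QA}
Q(\cA)=C_p(\cA)=\QA\equiv\max_{0\le x\le1}\{h(tx)-h(ax)\}>0\;.
\end{equation}
The function in braces vanishes at $x=0,1$, so the maximum is attained in the interior.

\subsection{Degradable extensions}

Suppose that $\cD=\mathcal P\circ\cN$ for some channel $\mathcal P$, where $\cN$ is degradable and covariant under diagonal input unitaries. Data processing and the properties recalled in Appendix~\ref{app:cap} then give
\begin{equation}\label{ext}
Q(\cD)\le C_p(\cD)\le C_p(\cN)=\max_pJ(\cN,p)\;,
\end{equation}
where $J(\cN,p)$ is concave in the populations $p$. We shall use Eq.~(\ref{ext}) with two different constructions of $\cN$.

\section{Quantum and private classical capacities in arbitrary dimension}\label{sec:general}

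Let $\mathcal W$ be the polytope of arrays $w=(w_{ji})_{i<j}$ that satisfy
\begin{equation}\label{W}
0\le w_{ji}\le\gamma_{ji}\;,\qquad\sum_{i<j}w_{ji}\le\gamma_{jj}\;,
\end{equation}
and define
\begin{equation}\label{U}
G(p,w)=H\big((p_j\gamma_{jj})_j\big)-\sum_iH\big((p_jw_{ji})_{j>i}\big)\;,\qquad
U(\cD)=\min_{w\in\mathcal W}\max_pG(p,w)\;.
\end{equation}
In this section we prove that every MAD channel, of any dimension, satisfies
\begin{equation}\label{main}
\boxed{\;\Qd(\cD)\le Q(\cD)\le C_p(\cD)\le U(\cD)\le\Qd(\cD)+\log(1+\sqrt2)\;.}
\end{equation}
We shall see that $G$ is concave in $p$ and convex in $w$ on the domain of Eq.~(\ref{U}). Thus $U$ is the value of a convex program in $O(d^2)$ variables, although Eq.~(\ref{Jdiag}) is in general not concave. The first two inequalities in Eq.~(\ref{main}) are standard. We derive the third in Sec.~\ref{sec:reveal} and the fourth in Sec.~\ref{sec:sample}.

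\subsection{Partially revealed decays}\label{sec:reveal}

Given $w\in\mathcal W$, let $\cN_w$ be the channel whose output consists of three orthogonal blocks,
\begin{equation}
\cN_w(\rho)=K_0\rho K_0\;\oplus\;\sum_{i<j}w_{ji}\rho_{jj}\pr i\;\oplus\;\sum_{i<j}(\gamma_{ji}-w_{ji})\rho_{jj}\pr{ji}\;.
\end{equation}
The receiver always learns whether a decay took place, and in the third block also learns the level it started from. Mapping $\ket{ji}$ to $\ket i$ and forgetting the block gives back $\cD$. With $W_i=\sum_{j>i}\sqrt{w_{ji}}\pr j$, the complementary channel is
\begin{equation}\label{Nwc}
\tilde\cN_w(\rho)=\Big(\sum_j\gamma_{jj}\rho_{jj}\Big)\pr{\mathrm{vac}}\;\oplus\;\bigoplus_iW_i\rho W_i\;\oplus\;\sum_{i<j}(\gamma_{ji}-w_{ji})\rho_{jj}\pr{ji}\;.
\end{equation}

The receiver can reproduce this state as follows. On the first block, apply the instrument with operators $W_iK_0^{-1}$, the inverse being taken on the support. This is legitimate because the second condition in Eq.~(\ref{W}) reads $\sum_iW_i^2\le K_0^2$. Outcome $i$ yields $W_i\rho W_i$. In the remaining outcome, which has probability $\sum_j(\gamma_{jj}-\sum_iw_{ji})\rho_{jj}$, prepare $\ket{\mathrm{vac}}$. Replace the second block by $\ket{\mathrm{vac}}$ as well, and keep the third. The result is Eq.~(\ref{Nwc}), so $\cN_w$ is degradable.

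The channel $\cN_w$ is also covariant under diagonal unitaries. For a diagonal input the third blocks cancel in the coherent information, leaving $J(\cN_w,p)=G(p,w)$. Hence $G$ is concave in $p$, and Eq.~(\ref{ext}) gives $C_p(\cD)\le U(\cD)$.

\subsection{Random selection of the encoding levels}\label{sec:sample}

The populations that are best for $\cN_w$ can be very bad for $\cD$, since they may occupy many levels whose decays the true receiver cannot tell apart. We correct this by keeping each level only with some probability. The right probabilities turn out to be fixed by the Lagrange multipliers of the constraints~(\ref{W}).

The concavity of $H$ makes $G$ convex in $w$, so the minimax theorem~\cite{Sion} gives $U=\max_p\min_{w\in\mathcal W}G(p,w)$. Fix $p$ and introduce multipliers $-\log\lambda_j\ge0$ through
\begin{equation}
\mathcal L(w,\lambda)=G(p,w)+\sum_jp_j\Big(\gamma_{jj}-\sum_{i<j}w_{ji}\Big)\log\lambda_j\;,\qquad0<\lambda_j\le1\;.
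\end{equation}
Levels with $p_j=0$ do not enter $G$. A second application of the minimax theorem, on the compact box $0\le w_{ji}\le\gamma_{ji}$, gives
\begin{equation}
\min_{w\in\mathcal W}G(p,w)=\sup_\lambda\;\min_{0\le w_{ji}\le\gamma_{ji}}\mathcal L(w,\lambda)\;.
\end{equation}
It is therefore enough to find, for each $p$ and $\lambda$, a point $w$ of the box where $\mathcal L\le\Qd+\log(1+\sqrt2)$.

For each $i$ let $I_i=\{j>i:p_j\gamma_{ji}>0\}$. If $\sum_{j\in I_i}\lambda_j\le1$, set $m_i=0$ and $\theta_{ji}=1$ for $j\in I_i$. Otherwise set
\begin{equation}
\theta_{ji}=\min\Big\{1,\frac{p_j\gamma_{ji}}{\lambda_jm_i}\Big\}\;,\qquad j\in I_i\;,
\end{equation}
where $m_i>0$ is chosen so that $\sum_{j\in I_i}\lambda_j\theta_{ji}=1$. Such a value exists because the sum decreases continuously from $\sum_{j\in I_i}\lambda_j>1$ to $0$ as $m_i$ grows. In both cases
\begin{equation}\label{budget}
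0<\theta_{ji}\le1\;,\qquad\sum_{j\in I_i}\lambda_j\theta_{ji}\le1\;.
\end{equation}
Define $w$ by $p_jw_{ji}=\lambda_j\theta_{ji}m_i$ for $j\in I_i$, and $w_{ji}=0$ otherwise. This point belongs to the box, it satisfies $\sum_jp_jw_{ji}=m_i$, and $w_{ji}=\gamma_{ji}$ whenever $\theta_{ji}<1$. With $\bar s=\sum_jp_j\gamma_{jj}$ we obtain
\begin{equation}\label{Lvalue}
\mathcal L(w,\lambda)=\sum_jp_j\gamma_{jj}\log\frac{\lambda_j\bar s}{p_j\gamma_{jj}}+\sum_i\sum_{j\in I_i}p_j\gamma_{ji}\log\theta_{ji}\;.
\end{equation}

Now let $\kappa=1/\sqrt2$, draw independent variables $\xi_j\in\{0,1\}$ with means $\kappa\lambda_j$, and consider the random populations
\begin{equation}
p'_j=\frac{\xi_j\,p_j}{\kappa\lambda_j}\;,\qquad\mathbb E\,p'_j=p_j\;.
\end{equation}
They need not be normalized, but homogeneity gives $J(\cD,p')\le\Qd\sum_jp'_j$, and hence
\begin{equation}\label{avg}
\mathbb E\,J(\cD,p')\le\Qd\;.
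\end{equation}
We estimate the two terms of Eq.~(\ref{Jdiag}) separately. In the first, $\mathbb E\,\varphi(p'_j\gamma_{jj})=p_j\gamma_{jj}\log[\kappa\lambda_j/(p_j\gamma_{jj})]$, while $\mathbb E\,\varphi(\sum_jp'_j\gamma_{jj})\le\varphi(\bar s)$ by concavity. Thus
\begin{equation}\label{first}
\mathbb E\,H\big((p'_j\gamma_{jj})_j\big)\ge\sum_jp_j\gamma_{jj}\log\frac{\kappa\lambda_j\bar s}{p_j\gamma_{jj}}\;.
\end{equation}
For the second, set $\theta_{ii}=1$ and $T_i=\xi_i+\sum_{j\in I_i}\xi_j\theta_{ji}$. When $T_i>0$ the numbers $\xi_j\theta_{ji}/T_i$ form a probability vector, and the positivity of the relative entropy yields
\begin{equation}\label{gibbs}
H\big((p'_j\gamma_{ji})_{j\ge i}\big)\le\sum_{j\in I_i\cup\{i\}}p'_j\gamma_{ji}\log\frac{T_i}{\theta_{ji}}\;,
\end{equation}
where terms with $\xi_j=0$ are omitted. When $T_i=0$ both sides vanish. By Jensen's inequality,
\begin{equation}
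\mathbb E[p'_j\log T_i]=p_j\,\mathbb E[\log T_i\,|\,\xi_j=1]\le p_j\log\mathbb E[T_i\,|\,\xi_j=1]\;.
\end{equation}
Independence and Eq.~(\ref{budget}) bound the last conditional mean by $1+\kappa$ if $j=i$, and by $\theta_{ji}+\kappa\lambda_i+\kappa\le1+2\kappa$ if $j\in I_i$. The terms with $j=i$ carry total weight $\bar s$, and the others carry total weight $1-\bar s$. Combining Eqs.~(\ref{Lvalue}), (\ref{first}) and (\ref{gibbs}) we arrive at
\begin{equation}
\mathbb E\,J(\cD,p')\ge\mathcal L(w,\lambda)-\bar s\log\frac{1+\kappa}{\kappa}-(1-\bar s)\log(1+2\kappa)\;.
\end{equation}
For $\kappa=1/\sqrt2$ both logarithms equal $\log(1+\sqrt2)$. Together with Eq.~(\ref{avg}), this completes the proof of Eq.~(\ref{main}).

The ordering of the levels played no role in the argument. Equation~(\ref{main}) therefore remains true if upward jumps $\sqrt{\gamma_{ji}}\ket i\bra j$ with $i>j$ are added to the Kraus set~(\ref{kraus}), with all sums over jumps extended accordingly.

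\section{Quantum and private classical capacities for the qutrit cascade}\label{sec:qutrit}

For $d=3$ the theorem of Ref.~\cite{CoG} applies when $a\ge1/2$ or $s\le c$. We thus concentrate on the set
\begin{equation}\label{open}
0<a<1/2\;,\qquad b>0\;,\qquad s>c\;,
\end{equation}
where neither excited level satisfies its antidegradability inequality. Within this set, to our knowledge, $Q$ was available only in the low-noise corner~\cite{Bhalerao,MaoFang}.

\subsection{Strong damping of the second excited state}\label{sec:exact}

In the set~(\ref{open}) define
\begin{equation}
r=\frac a{1-a}\;,\qquad\beta=\frac{s-c}{1-r}\;.
\end{equation}
We show that
\begin{equation}\label{exact}
Q(\cD)=C_p(\cD)=\QA
\end{equation}
whenever the following two conditions hold:
\begin{align}
s&\le c+(1-2a)\,b\;,\label{c1}\\
\varphi(s)+\varphi(r\beta)-\varphi(\beta)-\varphi(c)&\le(1-c-\beta)\,\QA\;.\label{c2}
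\end{align}
Moreover, Eq.~(\ref{c2}) follows from Eq.~(\ref{c1}) if $(1-a)c\ge as$, or if $a\le1/8$.

As $a$ goes from $0$ to $1/2$, the boundary of Eq.~(\ref{c1}) moves from the threshold $b+c=1/2$, found in Ref.~\cite{CG} for $a=0$, to the threshold $s=c$ of Ref.~\cite{CoG}. At fixed $a$, Eq.~(\ref{c1}) selects a fraction $(1-r)/2$ of the triangle $s>c$ in the $(b,c)$ plane. For each $a\le1/8$ we thus solve at least $3/7$ of that triangle.

The lower bound $Q(\cD)\ge\QA$ comes from encoding in the two lowest levels. For the converse, the extension of Sec.~\ref{sec:reveal} is too generous, because it tells the receiver about every decay. Instead we leave part of the decay $2\to1$ hidden, and we let a revealed part share its environment state with the decay $1\to0$. Condition~(\ref{c1}) is equivalent to $\nu\equiv b-(1+r)\beta\ge0$. We can then define $\cN$ by keeping the images of $\ket0$ and $\ket1$ in Eq.~(\ref{iso}) and setting
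\begin{equation}\label{newiso}
\ket2\mapsto\sqrt s\,\ket{2,0}+\sqrt\beta\,\ket{1,2}+\sqrt c\,\ket{0,3}+\sqrt{r\beta}\,\ket{f,1}+\sqrt\nu\,\ket{g,4}\;,
\end{equation}
where $\ket f$ and $\ket g$ are two new output levels. Measuring whether the output is $f$, $g$ or neither, and preparing $\ket1$ in the first two cases, turns $\cN$ into $\cD$. The channel $\cN$ is covariant under $\ket j\mapsto e^{i\phi_j}\ket j$, the output $\ket f$ acquiring the phase $\phi_0-\phi_1+\phi_2$.

To prove degradability, apply to the output the following isometry into a copy E$'$ of the environment E and an auxiliary system F:
\begin{gather}
\ket0\mapsto\ket0_{\mathrm E'}\ket0_{\mathrm F}\;,\qquad
\ket1\mapsto\sqrt r\,\ket1\ket0+\sqrt{1-r}\,\ket0\ket1\;,\nonumber\\
\ket2\mapsto\sqrt{c/s}\,\ket3\ket0+\sqrt{1-c/s}\,\ket2\ket1\;,\qquad
\ket f\mapsto\ket2\ket0\;,\qquad\ket g\mapsto\ket4\ket0\;.\label{degr}
\end{gather}
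Since $tr=a$ and $s-c=(1-r)\beta$, the three input levels end up in the following states of $(\mathrm{E'E})\mathrm F$:
\begin{align}
\ket0&\mapsto\ket{00}\ket0\;,\qquad
\ket1\mapsto\sqrt a\,(\ket{10}+\ket{01})\ket0+\sqrt{t-a}\,\ket{00}\ket1\;,\nonumber\\
\ket2&\mapsto\Big[\sqrt c\,(\ket{30}+\ket{03})+\sqrt{r\beta}\,(\ket{12}+\ket{21})+\sqrt\nu\,\ket{44}\Big]\ket0+\sqrt{s-c}\,(\ket{20}+\ket{02})\ket1\;.
\end{align}
All three are symmetric under the exchange of E$'$ and E. Discarding F therefore maps $\cN$ to $\tilde\cN$, and Eq.~(\ref{ext}) applies.

A diagonal input gives diagonal outputs, with spectra
\begin{align}
\cN:&\quad(p_0+ap_1+cp_2,\;tp_1+\beta p_2,\;sp_2,\;r\beta p_2,\;\nu p_2)\;,\nonumber\\
\tilde\cN:&\quad(p_0+tp_1+sp_2,\;ap_1+r\beta p_2,\;\beta p_2,\;cp_2,\;\nu p_2)\;.
\end{align}
The first two entries of each list are the outputs of $\cA$ and $\tilde\cA$ for the populations
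\begin{equation}
\hat p_0=p_0+(c-r\beta)p_2\;,\qquad\hat p_1=p_1+\beta p_2/t\;,\qquad\hat p_0+\hat p_1=1-(1-c-\beta)p_2\;.
\end{equation}
In the other entries the terms proportional to $p_2\log p_2$ cancel, because $s+r\beta=\beta+c$. Let $p^*=(1-x,x,0)$, with $x$ optimal in Eq.~(\ref{QA}). Near $p^*$ the $\hat p_i$ are positive, and we get
\begin{align}
J(\cN,p)&=J(\cA,\hat p)+p_2\big[\varphi(s)+\varphi(r\beta)-\varphi(\beta)-\varphi(c)\big]\nonumber\\
&\le\QA+p_2\big[\varphi(s)+\varphi(r\beta)-\varphi(\beta)-\varphi(c)-(1-c-\beta)\QA\big]\;.
\end{align}
Under Eq.~(\ref{c2}), $p^*$ is a local maximum with value $\QA$. By concavity it is a global one, which proves Eq.~(\ref{exact}).

It remains to check the two cases in which Eq.~(\ref{c2}) is automatic. Its right-hand side equals $(\beta+c+\nu)\QA\ge\beta\QA$. The inequality $(1-a)c\ge as$ means $c\ge r\beta$. Since $s-c=\beta-r\beta$, the concavity of $\varphi$ then makes the left-hand side nonpositive. In general the left-hand side equals $\beta h(r)-s\,h(c/s)$, so it suffices that $h(r)\le\QA$. This holds for $a\le1/8$, where $h(r)\le h(1/7)<0.6$ and $\QA\ge h(7/16)-h(1/16)>0.65$.

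\subsection{Double-decay cascade with $\gamma_3=0$}

The face $c=0$ is the one left unsolved in Ref.~\cite{CG}. There $\beta=(1-b)/(1-r)$, and Eqs.~(\ref{c1}) and (\ref{c2}) reduce to $\beta\le1/2$ and $\beta h(r)\le(1-\beta)\QA$. For every $0<a<1/2$ we conclude that
\begin{equation}
Q(\cD)=C_p(\cD)=\QA\qquad\text{if}\qquad b\ge1-(1-r)\min\Big\{\frac12,\frac{\QA}{\QA+h(r)}\Big\}\;.
\end{equation}
For $a\le1/8$ the condition is simply $b\ge1/[2(1-a)]$.

\subsection{Weak damping and the role of an additional level}\label{sec:fourth}

Let $\cD$ be a qutrit MAD channel with $0<a,b,c\le1/2000$. Let $\cD'$ be the four-level MAD channel obtained by adding a level $\ket3$ that decays only to the ground state, so that $\gamma_{30}=1-\gamma_{33}$. We claim that
\begin{equation}\label{fourth}
Q(\cD')>Q(\cD)\qquad\text{for every }\gamma_{33}>0\;.
\end{equation}
For $\gamma_{33}\le1/2$ the new level satisfies its antidegradability inequality, and removing it leaves $\cD$. The exclusion of such levels is therefore not valid in general, and the degradability hypothesis of Ref.~\cite{CoG} cannot be dropped. The mechanism is that a small admixture of $\ket3$ helps the receiver to distinguish an excitation that survived in $\ket1$ from one that fell there from $\ket2$. A related effect for two different channels used in parallel, a depolarizing channel and an ADC, is Proposition~5 of Ref.~\cite{Bhalerao}.

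We first determine $Q(\cD)$. For the maximally mixed input the environment has entropy at most $h(1/2000)+(\log3)/2000<0.0071$. The output populations differ from $1/3$ by at most $1/3000$, so their entropy exceeds $\log3-10^{-5}$. Hence $Q^{(1)}(\cD)>\log3-1/108$, and the low-noise theorem~(\ref{lownoise}) gives $Q(\cD)=J(\cD,\sigma)$ for a single-use maximizer $\sigma$. This state has full rank, since otherwise $J(\cD,\sigma)\le S(\sigma)\le1$.

Now feed $\sigma$ into $\cD'$ through the isometry that fixes $\ket0$ and $\ket2$ and sends $\ket1$ to $\sqrt{1-\epsilon}\,\ket1+\sqrt\epsilon\,\ket3$. On this code the decays $1\to0$ and $3\to0$ have proportional Kraus operators, which can be merged. The resulting Kraus set is
\begin{equation}
\pr0+\sqrt{t_\epsilon}\,\ket u\bra1+\sqrt s\,\pr2\;,\qquad\sqrt{1-t_\epsilon}\,\ket0\bra1\;,\qquad\sqrt b\,\ket1\bra2\;,\qquad\sqrt c\,\ket0\bra2\;,
\end{equation}
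where $t_\epsilon=(1-\epsilon)t+\epsilon\gamma_{33}$, and $\ket u$ is a unit vector in the span of $\ket1,\ket3$ whose overlap $k=\langle u|1\rangle>0$ obeys $1-k^2=\epsilon\gamma_{33}/t_\epsilon$.

The state of the environment is a $4\times4$ matrix with entries that are smooth in $\epsilon$. It is positive definite at $\epsilon=0$, because $\sigma$ has full rank and the Kraus operators are linearly independent. Its entropy thus changes by $O(\epsilon)$.

The receiver obtains $X+z\pr1$, where $z=b\sigma_{22}>0$ and $X$ is supported on the span of $\ket0,\ket u,\ket2$, on which it is positive definite uniformly for small $\epsilon$. The block of the output on this span is $A=X+zk^2\pr u$, and in the basis $\ket0,\ket u,\ket2$ it equals $\cD(\sigma)+O(\epsilon)$. The Schur complement of $A$ is the number
\begin{equation}
z(1-k^2)\big[1-zk^2\bra uA^{-1}\ket u\big]=\frac{z(1-k^2)}{1+zk^2\bra uX^{-1}\ket u}=\zeta\epsilon+O(\epsilon^2)\;,\qquad\zeta>0\;.
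\end{equation}
By the expansion~(\ref{lemma}), the coherent information of the code is $Q(\cD)+\zeta\epsilon\log(1/\epsilon)+O(\epsilon)$. For small $\epsilon$ this proves Eq.~(\ref{fourth}).

The same qutrit channels also satisfy $C_p(\cD)>Q(\cD)$, in contrast with all the cases solved in Ref.~\cite{CG}. Indeed, for $\omega=(1-\epsilon)\pr2+\epsilon\pr1$, Eq.~(\ref{Jdiag}) gives $J(\cD,\omega)=-a\epsilon\log(1/\epsilon)+O(\epsilon)$, which is negative for small $\epsilon$. Having full rank, $\sigma$ is a mixture of $\omega$, with some weight $q>0$, and of pure states, for which $J=0$. The private information of this ensemble is $J(\cD,\sigma)-qJ(\cD,\omega)>Q(\cD)$, by the standard argument of Ref.~\cite{Watanabe}.

\subsection{Superadditivity near the $\gamma_2+\gamma_3=1/2$ plane}\label{sec:super}

We finally show that the first inequality in Eq.~(\ref{main}) can be strict for $d=3$, and that allowing nondiagonal single-use inputs does not close the gap. In this subsection we use natural logarithms. Consider the rates
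\begin{equation}\label{window}
a=\tfrac12-\delta\;,\qquad c=\tfrac12-b-\eta\;,\qquad\text{with}\quad\delta=b\sqrt L\;,\quad L=\ln(1/b)\;,
\end{equation}
for which $s=1/2+\eta$. For every sufficiently small $b>0$ there is an $\eta_0>0$ such that
\begin{equation}\label{super}
Q(\cD)\ge\tfrac12Q^{(1)}(\cD\otimes\cD)>Q^{(1)}(\cD)\qquad\text{for all }0<\eta<\eta_0\;.
\end{equation}
By continuity the strict inequality holds on an open set of rate vectors.

For $\eta>0$ it pays to give level $\ket2$ an exponentially small population, and we prove Eq.~(\ref{super}) by comparing the exponents for one and for two uses. Appendix~\ref{app:single} shows that, for fixed small $b$ and $\eta\to0^+$,
\begin{equation}\label{oneuse}
Q^{(1)}(\cD)\le\QA+\exp\Big[-\frac{\Lambda_1-o(1)}{2\eta}\Big]\;,\qquad\Lambda_1=bL+O(\delta)\;.
\end{equation}
Here $\Lambda_1$ is independent of $\eta$, and $O(\delta)$ refers to the limit $b\to0$. The same appendix shows that $\QA=O(\delta)$, and that the optimal input $\sigma_*=\mathrm{diag}(1-x,x)$ of $\cA$ has $x$ bounded away from $0$ and $1$. We denote the spectra of its two outputs by $(\tau_0,\tau_1)=(1-tx,tx)$ and $(e_0,e_1)=(1-ax,ax)$.

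For two uses take the input
\begin{equation}
\rho=(1-\epsilon)\,\sigma_*\otimes\sigma_*+\epsilon\pr\psi\;,\qquad\ket\psi=(\ket{12}+\ket{21})/\sqrt2\;.
\end{equation}
Two copies of Eq.~(\ref{iso}) map $\ket\psi$ to a vector with the following Schmidt decomposition, where $v=(tc+ab)/2$ and the vectors are listed up to normalization:
\begin{equation}
\begin{array}{c|c|c}
\text{weight}&\text{receiver}&\text{environment}\\\hline
ts&\ket{12}+\ket{21}&\ket{00}\\
as/2&\ket{02}&\ket{10}\\
as/2&\ket{20}&\ket{01}\\
tb&\ket{11}&\ket{02}+\ket{20}\\
ac&\ket{00}&\ket{13}+\ket{31}\\
v&\ket{10}&\sqrt{tc}\,\ket{03}+\sqrt{ab}\,\ket{21}\\
v&\ket{01}&\sqrt{tc}\,\ket{30}+\sqrt{ab}\,\ket{12}
\end{array}
\end{equation}
The last two rows are the source of the gain: they merge a fraction $a$ of the rare decay $2\to1$ into eigenvectors of the environment that are already well populated.

The first three rows, of total weight $s$, give new eigenvalues to the receiver and shift existing eigenvalues of the environment. The last four, of total weight $b+c=s-2\eta$, do the opposite. Therefore, as $\eta,\epsilon\to0$,
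\begin{equation}\label{twouse}
J(\cD\otimes\cD,\rho)=2\QA+\epsilon\big[2\eta\ln(1/\epsilon)-\Lambda_2+o(1)\big]\;,
\end{equation}
where, with all rates evaluated at $\eta=0$,
\begin{align}
\Lambda_2={}&2\QA+\varphi(tb)+\varphi(ac)+2\varphi(v)-\varphi(ts)-2\varphi(as/2)\nonumber\\
&+2ac\ln\tau_0+2tb\ln\tau_1+2v\ln(\tau_0\tau_1)-2ts\ln e_0-as\ln(e_0e_1)\;.
\end{align}
Up to corrections $O(\delta)$ we have $ts=ac=as=2v=1/4$ and $e_i=\tau_i$. Everything then cancels to this order except $\varphi(tb)$, and $\Lambda_2=bL/2+O(\delta)$.

Since $\delta=o(bL)$, for small $b$ we can pick $\Lambda$ with $0<\Lambda_2<\Lambda<\Lambda_1$. The choice $\epsilon=e^{-\Lambda/(2\eta)}$ in Eq.~(\ref{twouse}) exceeds $2\QA$ by $[\Lambda-\Lambda_2+o(1)]e^{-\Lambda/(2\eta)}$. For small $\eta$ this is more than twice the excess allowed by Eq.~(\ref{oneuse}), and Eq.~(\ref{super}) follows.

\section{Conclusions}

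We have determined the quantum and private classical capacities of all MAD channels to within $\log_2(1+\sqrt2)$ bits, uniformly in the dimension, and exactly for a full-dimensional family of qutrit cascades. Some gap in the general statement is unavoidable, since cascades can display superadditive coherent information and a private capacity above the quantum one. They can also profit from a level that would be useless on its own.

We do not know the smallest constant for which Eq.~(\ref{main}) holds. The exact capacity of the qutrit also remains unknown in part of the set~(\ref{open}). In particular, it would be interesting to decide whether, for small $a$, the identity~(\ref{exact}) extends all the way to $s=1/2$.

\appendix

\section{Mathematical prerequisites}

\subsection{Capacities and degradability}\label{app:cap}

The quantum capacity is $Q(\Phi)=\sup_nQ^{(1)}(\Phi^{\otimes n})/n$. The private capacity satisfies $C_p\ge Q$, and it is at least $J(\Phi,\sum_kq_k\rho_k)-\sum_kq_kJ(\Phi,\rho_k)$ for every ensemble $\{q_k,\rho_k\}$~\cite{Lloyd,Devetak,CWY}. Processing the output cannot increase $J$, $Q$ or $C_p$.

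A channel is degradable if $\tilde\Phi$ can be obtained by processing its output. In that case $C_p=Q=Q^{(1)}$~\cite{DS,Smith}, and $J$ is concave in the input~\cite{YHD}. If a degradable channel is also covariant under a group of unitaries, averaging the input over the group cannot decrease $J$. For the diagonal unitaries this gives Eq.~(\ref{ext}).

In Sec.~\ref{sec:fourth}, and only there, we use Theorem~2 of Ref.~\cite{Bhalerao}. It states that every channel with input dimension $d\ge2$ and finite output dimension obeys
\begin{equation}\label{lownoise}
Q^{(1)}(\Phi)\ge\log_2d-\frac1{12d^2}\quad\Longrightarrow\quad Q(\Phi)=Q^{(1)}(\Phi)\;.
\end{equation}

\subsection{Entropy of a matrix with a small block}

Consider a positive semidefinite matrix of bounded size and trace,
\begin{equation}
M=\begin{pmatrix}A&y\\y^\dagger&Z_0\end{pmatrix}\;,\qquad A\ge\mu>0\;,\qquad\Tr Z_0=O(\epsilon)\;,
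\end{equation}
and let $Z=Z_0-y^\dagger A^{-1}y\ge0$ be its Schur complement. As $\epsilon\to0$, uniformly at fixed $\mu$,
\begin{equation}\label{lemma}
S(M)=S(A)+S(Z)+O(\|y\|^2)+O\big(\epsilon^2\log(1/\epsilon)\big)\;,\qquad\|y\|^2=O(\epsilon)\;.
\end{equation}
The estimate on $y$ follows from $Z\ge0$. For the entropy, write $M=RR^\dagger$ with
\begin{equation}
R=\begin{pmatrix}A^{1/2}&0\\y^\dagger A^{-1/2}&Z^{1/2}\end{pmatrix}\;,\qquad
R^\dagger R=\begin{pmatrix}A+A^{-1/2}yy^\dagger A^{-1/2}&A^{-1/2}yZ^{1/2}\\Z^{1/2}y^\dagger A^{-1/2}&Z\end{pmatrix}\;.
\end{equation}
The matrix $R^\dagger R$ has the spectrum of $M$. Its off-diagonal block has norm $O(\epsilon)$, and the spectra of its diagonal blocks are separated by at least $\mu/2$. Removing the off-diagonal block shifts each eigenvalue by at most its squared norm divided by this separation~\cite{LiLi}, i.e.\ by $O(\epsilon^2)$. Since $S$ is Lipschitz continuous near $A$, Eq.~(\ref{lemma}) follows.

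\section{Single-use coherent information near the $\gamma_2+\gamma_3=1/2$ plane}\label{app:single}

Here we prove Eq.~(\ref{oneuse}) for the rates~(\ref{window}), using natural logarithms. For a qutrit input $\rho$ we set $\epsilon=\rho_{22}$, and we call $\rho'$ its block on the two lowest levels.

\subsection{The qubit ADC}

The entropy of a qubit state with determinant $D$ is $F(D)=h((1-z)/2)$, with $z=\sqrt{1-4D}$. The derivative $F'(D)=2\,\mathrm{artanh}(z)/z$ decreases with $D$, while
\begin{equation}
DF'(D)=\frac12-\sum_{n\ge1}\frac{z^{2n}}{4n^2-1}
\end{equation}
is strictly increasing and vanishes as $D\to0$. For an input $\omega$ with $\omega_{11}=x$ and determinant $D$,
\begin{equation}
J(\cA,\omega)=F(D_{\mathrm B})-F(D_{\mathrm E})\;,\qquad D_{\mathrm B}=atx^2+tD\;,\quad D_{\mathrm E}=atx^2+aD\;.
\end{equation}
For $D>0$ we have $D_{\mathrm B}>D_{\mathrm E}$ and $tD_{\mathrm E}\ge aD_{\mathrm B}$. It follows that $tF'(D_{\mathrm B})>aF'(D_{\mathrm E})$, so $J$ increases strictly with $D$ at fixed $x$. As $h(tx)-h(ax)$ is strictly concave, the maximizer $\sigma_*$ is unique and diagonal.

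Concavity of $F$ also gives $J(\cA,\omega)\le2\delta DF'(aD)$. On the other hand, $\QA\ge h(t/2)-h(a/2)\ge\delta$ for small $\delta$. We conclude that
\begin{equation}\label{cond}
\delta\le\QA=O(\delta)\;,\qquad J(\cA,\omega)\ge\QA/2\;\Longrightarrow\;\omega\ge\mu\;,
\end{equation}
with a constant $\mu>0$ independent of $\delta$.

\subsection{The optimal input for $\eta=0$}

We show that for $\eta=0$ and small $b$ the only maximizer of $J(\cD,\cdot)$ is $\sigma_*\oplus0$. Suppose, for a contradiction, that $J(\cD,\rho)\ge\QA$ with $\epsilon>0$. All constants in this subsection are independent of $b$ and $\rho$.

We begin by locating $\rho$. Reveal the decay $2\to1$ by replacing $\ket{1,2}$ with $\ket{f,2}$ in Eq.~(\ref{iso}). The resulting covariant extension is degradable: use Eq.~(\ref{degr}) with the image of $\ket2$ changed to $\sqrt{c/s}\,\ket3\ket0+\sqrt{1-c/s}\,\ket0\ket2$. Averaging over the phase of level $\ket2$ then gives
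\begin{equation}
J(\cD,\rho)\le S\big(\cA(\rho')+c\epsilon\pr0\big)-S\big(\tilde\cA(\rho')+s\epsilon\pr0\big)+\varphi(s\epsilon)-\varphi(c\epsilon)\;.
\end{equation}
Set $\hat\rho=\rho'+c\epsilon\pr0$, whose trace is at most $1-\epsilon/2$, and recall that $s-c=b$. Adding $b\epsilon\pr0$ lowers the entropy by at most $b\epsilon$ as long as the trace stays below one. Moreover $\varphi(s\epsilon)-\varphi(c\epsilon)\le-b\epsilon[1+\ln(c\epsilon)]$. Hence
\begin{equation}\label{flag}
J(\cD,\rho)\le J(\cA,\hat\rho)+b\epsilon\ln\frac1{c\epsilon}\le\Big(1-\frac\epsilon2\Big)\QA+b\epsilon\ln\frac1{c\epsilon}\;.
\end{equation}
With $c\ge1/3$ and $\QA\ge b\sqrt L$, our assumption forces $\epsilon\le3e^{-\sqrt L/2}$, so that $\epsilon L\to0$ as $b\to0$. It also forces $J(\cA,\hat\rho)\ge\QA-O(b)\ge\QA/2$, and Eq.~(\ref{cond}) then gives $\rho'\ge\mu/2$.

Let $\cD_0$ be the channel with rates $(a,0,1/2)$. The derivation of Eq.~(\ref{flag}) applies to it and yields $J(\cD_0,\rho)\le(1-\epsilon/2)\QA$. We are going to show that
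\begin{equation}\label{compare}
J(\cD,\rho)\le J(\cD_0,\rho)+O(b\epsilon)\;.
\end{equation}
Since $\QA/b\to\infty$, this gives the contradiction $J(\cD,\rho)<\QA$.

Consider the receiver first. We have $\cD(\rho)=Y+b\epsilon\pr1$ and $\cD_0(\rho)=Y+b\epsilon\pr0$ with $Y\ge0$, and $S(\cD_0(\rho))\ge S(Y)-b\epsilon$. For $0<z\le b\epsilon$ the matrix $Y_z=Y+z\pr1$ has a block at least $\mu/4$ on the two lowest levels. Two of its eigenvalues are therefore at least $\mu/4$, while the third, $\lambda$, is at most $\epsilon$.

Let $\ket\chi$ be the eigenvector of $\lambda$, and $\ket{\chi'}$ its component on the two lowest levels. The triangle inequality gives $\sqrt\lambda=\|Y_z^{1/2}\chi\|\ge\sqrt{\mu/4}\,\|\chi'\|-\sqrt\epsilon$. Thus $q=|\langle1|\chi\rangle|^2=O(\epsilon)$. Using also $\lambda\ge zq$, we find
\begin{equation}
\frac{dS(Y_z)}{dz}\le\ln\frac4\mu+q\ln\frac1{zq}=O\big(1+\epsilon\ln(1/z)\big)\;.
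\end{equation}
Integrating over $z$ and using $\epsilon L\to0$ gives $S(\cD(\rho))\le S(\cD_0(\rho))+O(b\epsilon)$.

For the environment, purify $\rho$ as $\sum_j\ket{v_j}\ket j$, and let $\ket{\hat v_j}$ be the normalized vectors. The environment has the same entropy as the joint state of reference and receiver. Define
\begin{gather}
\ket{k_0}=\ket{v_0}\ket0+\sqrt t\,\ket{v_1}\ket1+\sqrt s\,\ket{v_2}\ket2\;,\qquad\ket{k_1}=\sqrt a\,\ket{v_1}\ket0\;,\qquad\ket{\chi_i}=\ket{\hat v_2}\ket i\;,\nonumber\\
\Omega=\pr{k_0}+\pr{k_1}\;,\qquad\Omega_i=\Omega+\tfrac\epsilon2\pr{\chi_i}\qquad(i=0,1)\;.
\end{gather}
The joint state is $\Omega_0$ for $\cD_0$, and $(1-2b)\Omega_0+2b\,\Omega_1$ for $\cD$. By concavity,
\begin{equation}\label{envconc}
S(\tilde\cD(\rho))\ge S(\tilde\cD_0(\rho))+2b\,[S(\Omega_1)-S(\Omega_0)]\;.
\end{equation}
Because $\rho'\ge\mu/2$, the Gram matrix of $k_0,k_1$ is at least $a\mu/2$. If $P$ projects on their span, Eq.~(\ref{lemma}) gives
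\begin{equation}
S(\Omega_i)=S(\Omega)+\tfrac\epsilon2\big(1-\bra{\chi_i}P\ket{\chi_i}\big)\ln(1/\epsilon)+O(\epsilon)\;.
\end{equation}
The range of $P$ contains $\ket{\hat v_1}\ket0$, so $\bra{\chi_0}P\ket{\chi_0}\ge|\langle\hat v_1|\hat v_2\rangle|^2$. The vector $\chi_1$ is orthogonal to $k_1$ and has $|\langle\chi_1|k_0\rangle|^2=t\rho_{11}|\langle\hat v_1|\hat v_2\rangle|^2$, while the component of $k_0$ orthogonal to $k_1$ has squared norm at least $t\rho_{11}$. Hence $\bra{\chi_1}P\ket{\chi_1}\le|\langle\hat v_1|\hat v_2\rangle|^2$. It follows that $S(\Omega_1)\ge S(\Omega_0)-O(\epsilon)$, and Eq.~(\ref{envconc}) completes the proof of Eq.~(\ref{compare}).

\subsection{The limit $\eta\to0^+$}

Now fix $b$, on which the constants may depend from here on, and let $\rho$ maximize $J(\cD,\cdot)$. By compactness and by the uniqueness just proved, $\rho\to\sigma_*\oplus0$ as $\eta\to0^+$. If $\epsilon=0$ then $Q^{(1)}(\cD)=\QA$ and Eq.~(\ref{oneuse}) holds. Otherwise define the bounded vector $u=(u_0,u_1)=(\rho_{02},\rho_{12})/\sqrt\epsilon$.

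We apply Eq.~(\ref{lemma}) to both outputs, taking the large block on the labels $0,1$. For the receiver and the environment, respectively,
\begin{align}
A_{\mathrm B}&=\cA(\rho')+\epsilon\,\mathrm{diag}(c,b)\;,&
y_{\mathrm B}&=\sqrt{s\epsilon}\begin{pmatrix}u_0\\\sqrt t\,u_1\end{pmatrix}\;,&
Z_{0,\mathrm B}&=s\epsilon\;,\nonumber\\
A_{\mathrm E}&=\tilde\cA(\rho')+\epsilon\,\mathrm{diag}(s,0)\;,&
y_{\mathrm E}&=\sqrt\epsilon\begin{pmatrix}\sqrt{tb}\,u_1&\sqrt c\,u_0\\0&\sqrt{ac}\,u_1\end{pmatrix}\;,&
Z_{0,\mathrm E}&=\epsilon\,\mathrm{diag}(b,c)\;.
\end{align}
The Schur complements satisfy $\Tr Z_{\mathrm B}-\Tr Z_{\mathrm E}=\epsilon\,[2\eta-\mathcal B(u)]$, where $\mathcal B$ is a Hermitian form whose coefficients converge to those of
\begin{equation}
\Big(\frac s{\tau_0}-\frac c{e_0}\Big)|u_0|^2+b\Big(\frac1x-\frac t{e_0}\Big)|u_1|^2\;.
\end{equation}
This form is positive definite, because $s>c$, $\tau_0<e_0$ and $e_0=1-x+tx>tx$. Writing $S(Z)=\Tr Z\,\ln(1/\epsilon)+\epsilon S(Z/\epsilon)$, we obtain
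\begin{equation}
J(\cD,\rho)\le J(\cD,\rho'\oplus\epsilon)+\epsilon\big[-C|u|^2\ln(1/\epsilon)+\varpi(|u|)\big]+o(\epsilon)\;,
\end{equation}
where $C>0$, and $\varpi$ is a bounded function that vanishes as $|u|\to0$, both independent of $\eta$. The supremum over $u$ of the square bracket tends to zero with $\epsilon$. The coherences of level $\ket2$ thus gain at most $o(\epsilon)$.

For the block-diagonal input, $J(\cD,\rho'\oplus\epsilon)=S(A_{\mathrm B})-S(A_{\mathrm E})+\varphi(s\epsilon)-\varphi(b\epsilon)-\varphi(c\epsilon)$. Expanding the first two terms and using $J(\cA,\rho')\le(1-\epsilon)\QA$ gives
\begin{equation}
Q^{(1)}(\cD)\le\QA+\epsilon\big[2\eta\ln(1/\epsilon)-\Lambda_1+o(1)\big]\;,
\end{equation}
where, with the rates evaluated at $\eta=0$,
\begin{equation}
\Lambda_1=\QA+c\ln\tau_0+b\ln\tau_1-s\ln e_0+\varphi(b)+\varphi(c)-\varphi(s)\;.
\end{equation}
By Eq.~(\ref{cond}), and since $e_0-\tau_0=O(\delta)$ and $s-c=b$, we have $\Lambda_1=bL+O(\delta)$. Finally, $\max_{\epsilon>0}\epsilon\,[2\eta\ln(1/\epsilon)-\Lambda]=2\eta\,e^{-1-\Lambda/(2\eta)}$, which yields Eq.~(\ref{oneuse}).

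\end{document}
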